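\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\err}{\mathfrak{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mypar}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Instance-Optimal Differentially Private Estimation\\ in Every One-Parameter Exponential Family}
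\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{MSU} constructed locally minimax differentially private estimators for one-parameter exponential families with bounded kurtosis and slowly varying variance. We remove all regularity conditions. In every one-parameter exponential family, a single private estimator with $(1+\eta)n$ samples is within a factor $C_\eta$ of the optimal local rate for $n$ samples, at every parameter value. The constant does not depend on the family. The only hypothesis is a minimum sample size that is already needed for Gaussians, and the statement is false for $\eta=0$. With a constant factor more samples, the result extends to all monotone likelihood ratio families and all functionals. For monotone functionals we also determine, up to universal constants, the number of samples needed to meet any prescribed pointwise error bound.
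\end{abstract}

\section{Introduction}

Differential privacy \citep{DMNS} limits how much the output of a statistical procedure can depend on any one record in its input. The limit costs accuracy, and the cost is usually measured by the minimax error over a family of distributions. That measure reflects only the hardest members of the family. It says little about what privacy costs on the distribution that actually generated the data.

The \emph{local minimax} rate is a finer benchmark. At a distribution $P$, it is the error that remains unavoidable when the analyst is told that the truth is either $P$ or one least favourable alternative \citep{DL}. Up to a factor of two, it is the modulus $\omega_n$: the largest change in the parameter that no private test detects from $n$ samples. A real estimator is not told the two candidates, so it is not clear that one estimator can meet this benchmark at all distributions. When one does, the estimator is called \emph{instance optimal} and the rate is called \emph{uniformly achievable}.

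\citet{MSU} proved uniform achievability under central differential privacy for one-parameter exponential families $p_\theta(x)=e^{\theta x-A(\theta)}$. The formal versions of their theorem assume that the kurtosis of $P_\theta$ is bounded, and that $A''$ varies by at most a factor of two over a neighbourhood of $\theta$ of radius $\Omega(1/\sqrt{A''(\theta)})$. Both the estimator and its guarantee depend on these bounds. The theorem also requires $\delta>0$ and $\eps=\Omega(\ln n/n)$. Under these conditions the local rate is of order
\begin{equation}\label{eq:regular}
\frac{1}{\sqrt{A''(\theta)}}\Big(\frac1{\sqrt n}+\frac1{n\eps}\Big).
\end{equation}
The conditions exclude even the full Bernoulli and Poisson families. For a Poisson distribution with a small mean, the local rate is not given by \eqref{eq:regular}, so a general theorem cannot be proved by aiming at this formula.

We show that no regularity is needed. We provide:
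\begin{itemize}
\item An instance-optimal private estimator for every one-parameter exponential family. Its constants do not depend on the family, and it uses only $(1+\eta)n$ samples to compete with the benchmark for $n$ samples.
\item One private estimator for each monotone likelihood ratio (MLR) family that is instance optimal for all functionals simultaneously, up to a universal factor in the sample size.
\item A characterisation of the error bounds, viewed as functions of $\theta$, that private estimators of a monotone functional can achieve in an MLR family. It gives a necessary and sufficient condition for uniform achievability, up to a constant factor in the sample size.
\end{itemize}

\mypar{Monotone Likelihood Ratio Families (Section~\ref{sec:mlr}).}
The sample complexity of a private simple test is of order $1/D$, where $D$ is a clamped version of the squared Hellinger distance (Section~\ref{sec:testing}). We construct a private $\hat\theta$ such that $nD(P_\theta,P_{\hat\theta})$ has exponential tails with universal constants (Theorem~\ref{thm:mlr}). The only hypothesis is that $n$ is at least a constant times $L/\eps$, where
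\begin{equation}\label{eq:L}
L=1+\min\{\ln(\eps/\delta),\ \ln N\}
\end{equation}
and $N$ is the largest number of distributions in the family whose pairwise total variation distances exceed $1/2$. Pure privacy is therefore covered whenever $N$ is finite. The main step is a reverse triangle inequality: along any increasing chain in an MLR family, the sum of the successive values of $D$ is controlled by its value between the endpoints. This bounds the number of candidates near the truth and takes the place of moment conditions.

\mypar{Exponential Families (Section~\ref{sec:exp}).}
Theorem~\ref{thm:mlr} competes with $\omega_{n/C}$, which can be infinitely larger than $\omega_n$ in an irregular family. Our main result, Theorem~\ref{thm:main}, competes with $\omega_n$ itself. For the natural parameter of any exponential family, $(1+\eta)n$ samples suffice for error $C_\eta\,\omega_n(\theta)$ at every $\theta$. The estimator spends a small part of the sample on a confidence interval. We show that one of the two endpoints of this interval is an accurate enough estimate, and that a single optimal private test can choose between them.

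Two examples show the limits of the theorem. Under pure privacy it fails for $\eta=0$, even for families on four points. With two parameters, uniform achievability can require a factor of order $\ln(\eps/\delta)$ more samples, however large $n$ is.

\mypar{Achievable Error Bounds (Section~\ref{sec:profiles}).}
An estimator can beat the local minimax rate at some parameters. We show that every private estimator is matched, at every parameter, by a post-processing of our estimator with a constant factor more samples (Theorem~\ref{thm:dominate}). For monotone functionals we then find the sample complexity of an arbitrary pointwise error bound, with no assumption on $n$ (Theorem~\ref{thm:profile}). It is the sum of a two-point testing term and a counting term.

Our results concern sample size and error. We make no claims about running time.

\subsection{Related Work}

\mypar{Private Testing.}
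\citet{CKMSU} characterised the sample complexity of private simple hypothesis testing and showed that clamped likelihood ratio tests attain it. Such tests go back to \citet{Huber}. Proposition~\ref{prop:test} below is a version of this characterisation that tracks the error probability, and its proof uses their method together with the coupling argument of \citet{ASZ}. \citet{JGBFR} found the exact optimal growth rate of private e-values for simple hypotheses. \citet{CPA} give asymptotically efficient tests for MLR hypotheses under Gaussian differential privacy, assuming a bounded density and subexponential tails.

\mypar{Instance Optimality Under Privacy Constraints.}
The closest work is that of \citet{MSU}, whose benchmark and terminology we adopt. Earlier, \citet{Smith} proved asymptotic efficiency for regular models. \citet{KV} obtained finite-sample results for Gaussians, including a minimum sample size of the type \eqref{eq:L}. \citet{AD} and \citet{ADT} study instance optimality for empirical quantities. \citet{FMST} estimate distributions in Wasserstein distance, up to polylogarithmic factors. For local privacy, see \citet{DR} and \citet{RS}. We know of no earlier result that attains the central two-point rate in all one-parameter exponential families.

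\mypar{From Tests to Estimators.}
Combining tests over a net of bounded local dimension is the method of \citet{LeCam} and \citet{Birge}; see also \citet{BBS}. \citet{BKSW} developed a private version for total variation distance, including infinite covers that are locally small. We select from the net with the exponential mechanism \citep{MT}, truncated in the spirit of the choosing mechanism of \citet{BNS}. Even without privacy, two-point rates are not always attainable; see \citet{CV} and \citet{WG} for positive and negative results on location families.

\section{Local Estimation Rates and Private Simple Hypothesis Testing}\label{sec:testing}

\subsection{Differential Privacy}

Two datasets $x,x'\in\R^n$ are neighbours if they differ in one coordinate. An algorithm $\cA$ is $(\eps,\delta)$-DP if $\PP(\cA(x)\in E)\le e^\eps\,\PP(\cA(x')\in E)+\delta$ for all neighbours and all events $E$. Throughout the paper,
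\[
0<\eps\le1,\qquad 0\le\delta\le\eps,\qquad \Lambda=1+\ln(\eps/\delta)\in[1,\infty],
\]
and \emph{private} means $(\eps,\delta)$-DP. The letters $c,C$ denote positive universal constants, which may change from line to line. We write $\asymp$ for equality up to such constants. Iterating the definition gives group privacy: if $x$ and $x'$ differ in $k$ coordinates, then
\begin{equation}\label{eq:group}
\PP(\cA(x)\in E)\le e^{k\eps}\big(\PP(\cA(x')\in E)+\delta/\eps\big).
\end{equation}

We identify a test with its probability $g:\R^n\to[0,1]$ of returning $1$. The test is private exactly when both $g$ and $1-g$ satisfy $g(x)\le e^\eps g(x')+\delta$ on neighbours. It \emph{distinguishes $P$ from $Q$ at level $\beta$} if $\E_Pg\le\beta$ and $\E_Q(1-g)\le\beta$, where the expectations are over i.i.d.\ samples. We call $\beta>0$ \emph{admissible} if $e^{-2\Lambda}\le\beta\le1/4$. This includes $\beta=1/4$ and every $\beta\in[\delta/\eps,1/4]$ with $\beta>0$.

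\subsection{Local Estimation Rates}

Let $\{P_\theta:\theta\in\Theta\}$ be a family of distributions and $T:\Theta\to\R$ a functional. For a real-valued estimator $\cA$ on $n$ samples, define
\begin{align*}
\err_n^\beta(\cA,\theta)&=\min\{r\ge0:\PP_\theta(|\cA(X)-T(\theta)|>r)\le\beta\},\\
\omega_n^\beta(\theta)&=\sup\big\{|T(\theta)-T(\theta')|:\text{no private test on $n$ samples}\\
&\hspace{4.2cm}\text{distinguishes $P_\theta$ from $P_{\theta'}$ at level }\beta\big\}.
\end{align*}
We omit the superscript when $\beta=1/4$. \citet[Section~2]{MSU} identify $\omega_n/2$ with the optimal local estimation rate. Their benchmark uses $(\eps,0)$-DP tests. Allowing $(\eps,\delta)$-DP tests can only decrease the modulus, so our upper bounds also hold for their benchmark.

\subsection{A Clamped Hellinger Distance}

For $a,b\ge0$, and for nonnegative integrable functions $u,v$ on a measure space, let
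\[
\phi(a,b)=\max_{|\lambda|\le\eps}\big\{a(1-e^{\lambda})+b(1-e^{-\lambda})\big\},\qquad D(u,v)=\int\phi(u,v)\,d\mu .
\]
The function $\phi$ is symmetric, convex and positively homogeneous. The maximum is attained at $[\frac12\ln(b/a)]_{-\eps}^{\eps}$, where the brackets denote clamping. Without the clamp, $\phi(a,b)$ would be $(\sqrt a-\sqrt b)^2$. For distributions $P,Q$ with densities $p,q$ we write $D(P,Q)=D(p,q)$, and we abbreviate $D(P_\theta,P_{\theta'})$ to $D(\theta,\theta')$. The next two statements are proved in Appendix~\ref{app:testing}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item $\sqrt D$ satisfies the triangle inequality.
\item If $b$ lies between $a$ and $a'$, then $\phi(a,b)+\phi(b,a')\le\phi(a,a')$.
\item Let $U=\int u$ and $V=\int v$. Then $\phi(U,V)\le D(u,v)$. If $U,V>0$, then
\[D(u/U,v/V)\le 4D(u,v)/\max\{U,V\}.\]
\item $\phi(a,b)\asymp|a-b|\min\{|\ln(a/b)|,\eps\}$.
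\item $D(P,Q)\le2\eps\,\TV(P,Q)$. If $D(P,Q)<\eps/5$, then $\TV(P,Q)<1/2$.
\item For some $\kappa\in[-\eps,\eps]$, the function $f=[\frac12\ln(q/p)]_{-\eps}^\eps+\kappa$ satisfies
\[\E_Pe^{f}=\E_Qe^{-f}\le1-D(P,Q)/2.\]
\end{enumerate}
\end{lemma}

\begin{proposition}[Private Simple Testing, cf.\ \citealp{CKMSU}]\label{prop:test}
There is a universal $c_0\in(0,1]$ such that the following hold for all $P,Q$ and $n$.
\begin{enumerate}[(a)]
\item An $(\eps,0)$-DP test on $n$ samples distinguishes $P$ from $Q$ at level $(1+e^{nD(P,Q)/4})^{-1}$.
\item If $\beta$ is admissible and a private test on $n$ samples has $\E_Pg\le\beta$ and $\E_Qg\ge3/4$, then $nD(P,Q)\ge c_0\ln(1/\beta)\ge c_0$.
\end{enumerate}
\end{proposition}

In particular, $\omega_n(\theta)$ lies between the suprema of $|T(\theta)-T(\theta')|$ over the balls $D(\theta,\theta')\le c/n$ and $D(\theta,\theta')\le C/n$.

\section{Monotone Likelihood Ratio Families: Uniform Achievability for All Functionals}\label{sec:mlr}

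Let $\Theta\subseteq\R$ be any nonempty set, and let $P_\theta$ have density $p_\theta$ with respect to a $\sigma$-finite Borel measure $\mu$ on $\R$. The family is \emph{MLR} if
\begin{equation}\label{eq:mlr}
p_\theta(y)\,p_{\theta'}(x)\le p_\theta(x)\,p_{\theta'}(y)\qquad\text{for all }\theta<\theta'\text{ and }x<y.
\end{equation}
The densities may vanish and need not be continuous in $\theta$. Examples include one-parameter exponential families, location families with a log-concave density, and the uniform distributions on $[0,\theta]$. Let $N\in\{1,2,\dots,\infty\}$ be the supremum of the sizes of subfamilies with pairwise total variation distance above $1/2$. As in \eqref{eq:L}, let $L=\min\{\Lambda,1+\ln N\}$.

\begin{theorem}[Estimation in the Testing Distance]\label{thm:mlr}
There is a universal constant $C_0$ with the following property. For every MLR family and every $n\ge C_0L/\eps$, there is a private estimator $\hat\theta$ on $n$ samples, with values in a countable subset of $\Theta$, such that
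\[
\PP_\theta\big(nD(\theta,\hat\theta)>C_0s\big)\le e^{-s}\qquad\text{for all }\theta\in\Theta\text{ and }s\ge1 .
\]
\end{theorem}

\begin{corollary}[Uniform Achievability in MLR Families]\label{cor:mlr}
If $m<c_0n/C_0$, then the estimator of Theorem~\ref{thm:mlr} satisfies
\[
\err_n^\beta(T\circ\hat\theta,\theta)\le\omega_m^\beta(\theta)
\]
for every functional $T$, every $\theta\in\Theta$ and every admissible $\beta$.
\end{corollary}

\begin{proof}
With probability at least $1-\beta$ we have $mD(\theta,\hat\theta)<c_0\ln(1/\beta)$. By Proposition~\ref{prop:test}(b), $\hat\theta$ is then among the parameters in the supremum that defines $\omega_m^\beta(\theta)$.
\end{proof}

\begin{example}[Shifted gamma family]
Fix $a\in(1,2)$ and let $p_\theta(x)\propto(x-\theta)_+^{a-1}e^{-(x-\theta)}$. This is a log-concave location family. In this example constants depend on $a$. For small $h>0$, the log-likelihood ratio of $P_0$ to $P_h$ is of order $h/x$ on $(2h,c)$, and is $O(h)$ in absolute value beyond $c$. The region $x<2h$ contributes $O(\eps h^a)$ to $D$. Integrating Lemma~\ref{lem:basic}(d) gives $D(0,h)\asymp\min\{\eps^{2-a}h^a,\eps h\}$. For $n\eps\ge C$, the local rate is therefore of order
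\[(n\eps^{2-a})^{-1/a}+(n\eps)^{-1},\]
and Theorem~\ref{thm:mlr} attains it. When $n^{-1/2}\ll\eps\ll1$, this exceeds both the non-private rate $n^{-1/a}$ and the total variation rate $1/(n\eps)$.
\end{example}

\subsection{Basic Facts about MLR Families}

In an MLR family, $\E_\theta f$ is nondecreasing in $\theta$ for every bounded nondecreasing $f$ \citep[Lemma~3.4.2]{LR}. The same then holds for bounded functions of $n$ samples that are nondecreasing in each coordinate.

\begin{lemma}\label{lem:order}
Let $\theta_1\le\theta_2$. The function $f$ of Lemma~\ref{lem:basic}(f) for $(P_{\theta_1},P_{\theta_2})$ can be taken nondecreasing on $\R$. For all $\theta_0\le\theta_1$ and $\theta_3\ge\theta_2$,
\[
\max\{\E_{\theta_0}e^f,\ \E_{\theta_3}e^{-f}\}\le1-D(\theta_1,\theta_2)/2\qquad\text{and}\qquad D(\theta_1,\theta_2)\le D(\theta_0,\theta_3).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mlr}, $f_0=[\frac12\ln(p_{\theta_2}/p_{\theta_1})]_{-\eps}^\eps$ is nondecreasing on $\{p_{\theta_1}+p_{\theta_2}>0\}$. Extend it to a nondecreasing function from $\R$ to $[-\eps,\eps]$. The first inequality now follows from the monotonicity of expectations. So does the second, since
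\[
D(\theta_0,\theta_3)\ge2-\E_{\theta_0}e^{f_0}-\E_{\theta_3}e^{-f_0}\ge2-\E_{\theta_1}e^{f_0}-\E_{\theta_2}e^{-f_0}=D(\theta_1,\theta_2).\qedhere
\]
\end{proof}

An \emph{interval of $\Theta$} is a subset of $\Theta$ that contains every point of $\Theta$ lying between two of its points. By Lemma~\ref{lem:order}, balls for $D$ are intervals. The following is the main technical lemma of this section.

\begin{lemma}[Reverse Triangle Inequality]\label{lem:chain}
If $\theta_0<\theta_1<\dots<\theta_k$ and $\TV(P_{\theta_0},P_{\theta_k})<1$, then
\[
\sum_{i=1}^kD(\theta_{i-1},\theta_i)\le\frac{16\,D(\theta_0,\theta_k)}{(1-\TV(P_{\theta_0},P_{\theta_k}))^2}.
\]
\end{lemma}

\begin{proof}
Write $p_i=p_{\theta_i}$ and $P_i=P_{\theta_i}$. Let $\Sigma$ be the sum on the left, and let $v=\int\min\{p_0,p_k\}\,d\mu=1-\TV(P_0,P_k)$. Fix $y$ with $p_0(y),p_k(y)>0$. Every $p_i(y)$ is then positive. Indeed, if $p_i(y)=0$, then \eqref{eq:mlr} for $(\theta_0,\theta_i)$ forces $p_i=0$ to the left of $y$, and \eqref{eq:mlr} for $(\theta_i,\theta_k)$ forces $p_i=0$ to the right of $y$.

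Put $u_i=p_i/p_i(y)$. By \eqref{eq:mlr}, $u_i(x)$ is nondecreasing in $i$ for $x\ge y$ and nonincreasing in $i$ for $x\le y$. This has two consequences, the first by Lemma~\ref{lem:basic}(b):
\[
\sum_{i=1}^kD(u_{i-1},u_i)\le D(u_0,u_k),\qquad \int u_i\ge\int\min\{u_0,u_k\}\ge\frac{v}{\max\{p_0(y),p_k(y)\}}.
\]
Lemma~\ref{lem:basic}(c) now gives $\Sigma\le(4/v)\max\{p_0(y),p_k(y)\}\,D(u_0,u_k)$. By homogeneity, this is
\[
\min\{p_0(y),p_k(y)\}\,\Sigma\le\frac4v\int\phi\big(p_0(x)p_k(y),\,p_k(x)p_0(y)\big)\,d\mu(x).
\]
The last inequality also holds when the minimum is zero. Integrating over $y$ yields
\[v\Sigma\le(4/v)\,D(P_0\otimes P_k,P_k\otimes P_0).\]
Each of these two products has divergence $D(P_0,P_k)$ from $P_0\otimes P_0$, again by homogeneity. By Lemma~\ref{lem:basic}(a), the divergence between them is at most $4D(P_0,P_k)$.
\end{proof}

\subsection{Scoring an Interval}

We next attach to each interval $J$ a statistic that measures the evidence against $\theta\in J$. It is a maximum of clamped likelihood ratio statistics at dyadic distances from $J$ and of two counting statistics. The construction is in Appendix~\ref{app:score}. Write $D(\theta,J)=\inf_{\theta'\in J}D(\theta,\theta')$, and let $\med(x)$ be the $\lceil n/2\rceil$-th smallest coordinate of $x$.

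\begin{lemma}\label{lem:score}
For every nonempty interval $J$ of $\Theta$ there is a statistic $S_J:\R^n\to[0,\infty)$ such that:
\begin{enumerate}[(a)]
\item $|S_J(x)-S_J(x')|\le2\eps$ for neighbours $x,x'$.
\item $\E_\theta e^{S_J}\le C$ for $\theta\in J$, and $\E_\theta e^{-S_J}\le2e^{-nD(\theta,J)/4}$ for all $\theta\in\Theta$.
\item If $S_J(x)<n\eps/4$, then there are $\theta^+,\theta^-\in J$ with $P_{\theta^+}([\med(x),\infty))>1/10$ and $P_{\theta^-}((-\infty,\med(x)])>1/10$.
\end{enumerate}
\end{lemma}

Call an indexed collection of nonempty intervals \emph{thin} if, whenever $\theta\le\theta'$ and $D(\theta,\theta')<\eps/5$, at most $200(1+nD(\theta,\theta'))$ of its members meet $[\theta,\theta']$.

\begin{lemma}\label{lem:sum}
Let $\cJ$ be a finite thin collection, and let $J_0$ be an interval that contains $\theta$. For all $t\ge0$,
\[
\sum_{J\in\cJ:\ nD(\theta,J)\ge t}\E_\theta\, e^{(S_{J_0}-S_J)/4}\le Ce^{-t/32}\big(1+|\cJ|e^{-n\eps/160}\big).
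\]
\end{lemma}

\begin{proof}
By H\"older's inequality and Lemma~\ref{lem:score}(b), each term is at most
\[Ce^{-nD(\theta,J)/16}\le Ce^{-t/32}e^{-nD(\theta,J)/32}.\]
Let $r\le\eps/5$. Applying thinness on each side of $\theta$ shows that at most $400(1+nr)$ members have $D(\theta,J)<r$. The sum of $e^{-nD(\theta,J)/32}$ over the members with $D(\theta,J)<\eps/5$ is thus at most $\sum_{j\ge0}400(j+2)e^{-j/32}\le C$. Each remaining member contributes at most $e^{-n\eps/160}$.
\end{proof}

\subsection{The Estimator}

Let $Z\subseteq\Theta$ be a maximal set with $D(z,z')\ge1/n$ for all distinct $z,z'\in Z$. It is countable, by Lemma~\ref{lem:basic}(e) and the separability of $L^1(\mu)$. The intervals $J_z=\{\theta:D(\theta,z)<1/n\}$ cover $\Theta$. Write $S_z=S_{J_z}$ and $\tau=n\eps/16$.

\begin{algorithm}[ht]
\caption{Estimator $\hat\theta$ for an MLR family}\label{alg:mlr}
\begin{algorithmic}[1]
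\Require Sample $x\in\R^n$
\If{$L=1+\ln N$}
\State Set $w_z=e^{-S_z(x)/4}$ for $z\in Z$, and $w_\bot=0$.
\Else
\State Set $w_z=(e^{-S_z(x)/4}-e^{-\tau})_+$ for $z\in Z$, and $w_\bot=e^{-\tau/2}$.
\EndIf
\State Draw an element of $Z\cup\{\bot\}$ with probability proportional to its weight.
\State \Return that element, replacing $\bot$ by a fixed point of $Z$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mlr}]
We first check that $(J_z)_{z\in Z}$ is thin. Let $\theta\le\theta'$ and $D(\theta,\theta')<\eps/5$. By Lemmas~\ref{lem:basic}(e), \ref{lem:order} and~\ref{lem:chain}, the interval $[\theta,\theta']$ contains at most $1+64nD(\theta,\theta')$ points of $Z$. If $z<\theta$ and $J_z$ meets $[\theta,\theta']$, then $D(z,\theta)<1/n$. By Lemma~\ref{lem:order} there is at most one such $z$. The same holds to the right of $\theta'$, and thinness follows.

Fix $\theta$, and choose $z_0$ with $\theta\in J_{z_0}$. In both branches of Algorithm~\ref{alg:mlr}, the total weight is at least $e^{-S_{z_0}(x)/4}$. Hence
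\begin{equation}\label{eq:draw}
\PP(z\text{ is drawn}\mid x)\le e^{(S_{z_0}(x)-S_z(x))/4}.
\end{equation}
Also, $nD(\theta,z)>2t+2$ implies $nD(\theta,J_z)\ge t$, by the triangle inequality. It suffices to prove privacy together with
\begin{equation}\label{eq:tail}
\PP_\theta\big(nD(\theta,\hat\theta)>2t+2\big)\le Ce^{-t/64}\qquad(t\ge0).
\end{equation}
Since $D\le2\eps$, we may assume $t\le2n\eps$.

\mypar{The first branch.}
The algorithm is an exponential mechanism. Each weight changes by a factor of at most $e^{\eps/2}$ between neighbours, so it is $(\eps,0)$-DP. By Lemma~\ref{lem:chain}, an increasing chain in $Z$ with more than $128n\eps$ steps has endpoints at total variation distance above $1/2$. Therefore $|Z|\le129n\eps N$, which is at most $e^{n\eps/160}$ when $C_0$ is large. Now \eqref{eq:draw} and Lemma~\ref{lem:sum} give \eqref{eq:tail}.

\mypar{The second branch.}
Call $z$ \emph{active} at $x$ if $w_z>0$, that is, if $S_z(x)<n\eps/4$. Let $M=3200n\eps+3$. We claim that for every dataset $x$,
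\begin{equation}\label{eq:sparse}
z<z'\text{ both active}\quad\Longrightarrow\quad|Z\cap[z,z']|\le M .
\end{equation}
Let $z=z_1<\dots<z_k=z'$ be points of $Z$ with $k\ge4$, and let $y=\med(x)$. By Lemma~\ref{lem:order}, $J_{z_1}$ lies to the left of $z_2$ and $J_{z_k}$ lies to the right of $z_{k-1}$. Lemma~\ref{lem:score}(c) and monotonicity give
\[P_{z_2}([y,\infty))>1/10\qquad\text{and}\qquad P_{z_{k-1}}((-\infty,y])>1/10.\]
By \eqref{eq:mlr}, either $p_{z_2}\le p_{z_{k-1}}$ on $[y,\infty)$ or $p_{z_{k-1}}\le p_{z_2}$ on $(-\infty,y]$. In both cases $\TV(P_{z_2},P_{z_{k-1}})\le9/10$. Lemma~\ref{lem:chain} gives $(k-3)/n\le1600\cdot2\eps$, which proves \eqref{eq:sparse}. In particular, at most $M$ points are active.

For privacy, let $x,x'$ be neighbours. If $z$ is active at $x$, then $w_z(x)\le e^{\eps/2}w_z(x')+\eps e^{-\tau}$. So the weight of any set $E\subseteq Z\cup\{\bot\}$ satisfies
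\[w_E(x)\le e^{\eps/2}w_E(x')+\xi,\qquad \xi=M\eps e^{-\tau}.\]
The same holds with $x$ and $x'$ exchanged. Let $w$ denote the total weight, which is at least $e^{-\tau/2}$. Then
\[
\frac{w_E(x)}{w(x)}\le e^{\eps/2}\,\frac{w_E(x')}{w(x')}\cdot\frac{e^{\eps/2}w(x)+\xi}{w(x)}+\frac{\xi}{w(x)}\le e^\eps\,\frac{w_E(x')}{w(x')}+3M\eps e^{-\tau/2}.
\]
The last term is at most $\eps e^{1-\Lambda}=\delta$, because $n\eps\ge C_0\Lambda$.

For accuracy, Lemma~\ref{lem:score}(b) shows that $\bot$ is drawn with probability at most $e^{-\tau/2}\E_\theta e^{S_{z_0}/4}\le Ce^{-n\eps/32}$. It also shows that $z_0$ is inactive with probability at most $Ce^{-n\eps/4}$. If $z_0$ is active, then by \eqref{eq:sparse} all active points lie in a set $Z'$ of at most $2M$ points that depends only on $z_0$. For large $C_0$ we have $2M\le e^{n\eps/160}$. Applying \eqref{eq:draw} and Lemma~\ref{lem:sum} to $(J_z)_{z\in Z'}$ gives \eqref{eq:tail}.
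\end{proof}

\section{One-Parameter Exponential Families: Uniform Achievability Without Regularity Conditions}\label{sec:exp}

Now let $p_\theta(x)=e^{\theta x-A(\theta)}$, where $\mu$ is arbitrary and $\Theta$ is any interval of $\R$ on which $A$ is finite. We estimate the natural parameter, $T(\theta)=\theta$.

\begin{theorem}[Uniform Achievability]\label{thm:main}
There is a universal constant $C$ with the following property. Let $\eta\in(0,1]$ and $C_\eta=C\eta^{-1}\ln(2/\eta)$. For every one-parameter exponential family and every $n\ge C_\eta L/\eps$, there is a private estimator $\cA$ such that
\[
\err_{\lfloor(1+\eta)n\rfloor}(\cA,\theta)\le C_\eta\,\omega_n(\theta)\qquad\text{for all }\theta\in\Theta .
\]
\end{theorem}

A sample size of order $L/\eps$ is necessary in general, as we show after Theorem~\ref{thm:profile}. The next two propositions concern the extra samples and the restriction to one parameter. They are proved in Appendix~\ref{app:exp}.

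\begin{proposition}[The Extra Samples Are Needed]\label{prop:eta}
For all $K\ge10$ and $B>0$ there are an integer $n\ge K$ and an exponential family on four points with the following property. For $\eps=K/n$ and $\delta=0$, every private estimator has $\err_n(\cA,\theta)>B\,\omega_n(\theta)$ for some $\theta$.
\end{proposition}

For families on four points, $L$ is bounded by a universal constant. Thus Theorem~\ref{thm:main} is false for $\eta=0$, whatever constant replaces $C_\eta$. The example uses pure privacy. We have not determined whether $\eta=0$ is possible under the additional assumption $n\ge C\Lambda/\eps$.

\begin{proposition}[Failure with Two Parameters]\label{prop:two}
Let $P_{r,\nu}$ put mass $1-r$ at zero and mass $r$ on $\mathcal N(\nu,1)$, for $r\in(0,1)$ and $\nu\in\R$. This is a two-parameter exponential family in which $\nu$ is a natural parameter; take $T(r,\nu)=\nu$. There is a universal $C_1$ such that, for all $m\ge2C_1/\eps$ and $r=C_1/(m\eps)$,
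\[\sup_\nu\omega_m(r,\nu)\le10,\]
while every private estimator with $\sup_\nu\err_n(\cA,(r,\nu))<\infty$ has $n\ge m(\Lambda-2)/(4C_1)$.
\end{proposition}

\subsection{Examples}

\begin{example}[Bounded kurtosis]
Suppose $P_\theta$ has variance $\sigma^2>0$ and kurtosis at most $\zeta$, and let $Y=(X-\E_\theta X)/\sigma$. H\"older's inequality gives $\E|Y|\ge\zeta^{-1/2}$, so the positive and negative parts of $Y$ each have mean at least $1/(2\sqrt\zeta)$. By the Paley--Zygmund inequality, each of the events $\{\pm Y\ge1/(4\sqrt\zeta)\}$ has probability at least $1/(16\zeta)$. Jensen's inequality gives $p_{\theta+h}/p_\theta\le e^{h\sigma Y}$. By Lemma~\ref{lem:basic}(d),
\[D(\theta,\theta+h)\ge c_\zeta\min\{h^2\sigma^2,\ \eps|h|\sigma,\ \eps\}.\]
So if $s\ge1$ and $n\eps\ge C_\zeta s$, the estimator of Theorem~\ref{thm:mlr} satisfies
\[
|\hat\theta-\theta|\le\frac{C_\zeta}{\sigma}\Big(\sqrt{\frac sn}+\frac{s}{n\eps}\Big)
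\]
with probability at least $1-e^{-s}$. This recovers the rate \eqref{eq:regular} of \citet{MSU} with no extra samples. It assumes nothing about $A''$ away from $\theta$, and the estimator does not depend on $\zeta$.
\end{example}

\begin{example}[Poisson family with a small mean]
Let $P_\theta$ be Poisson with mean $\lambda=e^\theta\le1$, and let $|h|\le1$. Then $D(\theta,\theta+h)\asymp\lambda|h|\min\{|h|,\eps\}$. Both directions follow from Lemma~\ref{lem:basic}(c,d): restrict the densities to $\{x\ge1\}$ for the lower bound, and compare $p_\theta$ with $p_\theta e^{hx}$ for the upper bound. For $n\eps\lambda\ge C$ we get
\[
\omega_n(\theta)\asymp\frac1{\sqrt{n\lambda}}+\frac1{n\eps\lambda}.
\]
The second term exceeds its counterpart in \eqref{eq:regular} by a factor of $\lambda^{-1/2}$. For $n\eps\lambda\le c$ we have $\omega_n(\theta)=\infty$, because $D(\theta,\theta+h)\le2\eps\lambda$ for all $h<0$. A constant factor in the sample size can therefore change the modulus from finite to infinite, and Theorem~\ref{thm:main} does not follow from Corollary~\ref{cor:mlr}.
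\end{example}

\subsection{A Convexity Property of Exponential Families}

The next lemma says that the family cannot change quickly in the middle of an interval over which it changes little. It is the only place where we need more than the MLR property and continuity.

\begin{lemma}\label{lem:convex}
Suppose $\theta\pm H\in\Theta$ and $\TV(P_{\theta-H},P_{\theta+H})\le1/2$. Then for all $t\in[0,1]$,
\[D(\theta,\theta+tH)\le8t\,D(\theta-H,\theta+H).\]
\end{lemma}

\begin{proof}
Let $p_\pm=p_{\theta\pm H}$ and $y=\frac12\ln(p_+/p_-)$. Then $p_\theta=V\sqrt{p_-p_+}$, where $1/V=\int\sqrt{p_-p_+}\ge1/2$. Hence $p_\theta e^{\pm y}=Vp_\pm$, and $p_{\theta+tH}$ is proportional to $p_\theta e^{ty}$.

The function $\psi(u)=\phi(1,e^u)$ is convex on $[0,\infty)$, since $\phi(1,\cdot)$ is convex and nondecreasing on $[1,\infty)$. Also $\psi(0)=0$, and $\psi(-u)=e^{-u}\psi(u)\le\psi(u)$ for $u\ge0$. With Lemma~\ref{lem:basic}(b), this gives
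\[\psi(ty)\le\psi(t|y|)\le t\,\psi(|y|)\le t\,\phi(e^{-y},e^y).\]
Multiply by $p_\theta$, integrate, and use Lemma~\ref{lem:basic}(c):
\[
D(\theta,\theta+tH)\le4D(p_\theta,p_\theta e^{ty})\le4tD(Vp_-,Vp_+)\le8tD(p_-,p_+).\qedhere
\]
\end{proof}

\subsection{Refining an Optimal Test}

The clamped likelihood ratio test is only known to be optimal up to a constant factor in the sample size, which is too much to lose in Theorem~\ref{thm:main}. We instead start from the tests whose existence follows from the definition of $\omega_n$. Two lemmas, proved in Appendix~\ref{app:exp}, put such a test into a usable form. The first lowers its error by a definite amount. The second makes it valid for one-sided hypotheses.

\begin{lemma}\label{lem:boost}
There is a universal $c_1\in(0,1/8)$ with the following property. Let $1\le k\le n$. If a private test on $n$ samples distinguishes $P$ from $Q$ at level $1/4$, then a private test on $n+2k$ samples does so at level $1/4-2c_1(k/n)^3$.
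\end{lemma}

\begin{lemma}\label{lem:monotone}
Let $\theta_1<\theta_2$ and let $g$ be a private test. There is a private test $g^*$ on the same number of samples such that $\E_\theta g^*\le\E_{\theta_1}g$ for all $\theta\le\theta_1$, and $\E_\theta g^*\ge\E_{\theta_2}g$ for all $\theta\ge\theta_2$.
\end{lemma}

\subsection{Uniform Achievability}

Set
\[
k=\lfloor\eta n/3\rfloor,\qquad\gamma=c_1(k/n)^3,\qquad K=C_0(n/k)\ln(1/\gamma),\qquad B=64K/c_0 .
\]
If the constant in Theorem~\ref{thm:main} is large enough, then $k\ge\eta n/6$, $k\ge C_0L/\eps$, $4K<n\eps/5$ and $4\le4B\le C_\eta$. Algorithm~\ref{alg:exp} uses $n+3k\le\lfloor(1+\eta)n\rfloor$ samples.

\begin{algorithm}[ht]
\caption{Estimator $\cA$ for the natural parameter}\label{alg:exp}
\begin{algorithmic}[1]
\Require Disjoint samples $X_1$ of size $k$ and $X_2$ of size $n+2k$
\State Run Algorithm~\ref{alg:mlr} on $X_1$ to obtain $\tilde\theta$.
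\State Let $W=\{\theta\in\Theta:nD(\theta,\tilde\theta)\le K\}$, $a=\inf W$ and $b=\sup W$.
\If{$a$ or $b$ is infinite}
\State \Return the finite endpoint, or $\tilde\theta$ if there is none.
\EndIf
\State Let $G=\{\theta\in W:b-\theta>4B\omega_n(\theta)\}$.
\If{$G$ is empty}
\State \Return $b$.
\EndIf
\State Run on $X_2$ a private test $g$ that satisfies \eqref{eq:finaltest}.
\State \Return $a$ if the test returns $0$, and $b$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two stages are private and use disjoint records, so $\cA$ is private. By Theorem~\ref{thm:mlr}, the true parameter lies in $W$ with probability at least $1-\gamma$. We condition on $\tilde\theta$ and show that every $\theta\in W$ is estimated to within $4B\omega_n(\theta)$, except with probability $1/4-\gamma$.

\mypar{One endpoint is accurate.}
The set $W$ is an interval. Any two of its points have $D\le4K/n<\eps/5$, and hence total variation distance below $1/2$. Let $\theta\in W$ and $0<H<\min\{\theta-a,b-\theta\}$. Lemma~\ref{lem:convex} gives
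\[nD(\theta,\theta+H/B)\le32K/B<c_0.\]
By Proposition~\ref{prop:test}(b), $\omega_n(\theta)\ge H/B$. Therefore
\begin{equation}\label{eq:endpoint}
\min\{\theta-a,\ b-\theta\}\le B\,\omega_n(\theta)\qquad\text{for all }\theta\in W.
\end{equation}
This settles the case of an infinite endpoint. If $G$ is empty, then $b$ is accurate enough for every $\theta\in W$.

\mypar{A test chooses the endpoint.}
Assume $G$ is nonempty, and let $\bar\theta=(a+b)/2$. For $\theta\in G$, \eqref{eq:endpoint} and the definition of $G$ give
\[\theta-a\le B\omega_n(\theta)<(b-a)/4.\]
So $a$ is accurate enough for $\theta$, and $\bar\theta-\theta>(b-a)/4>\omega_n(\theta)$. By the definition of $\omega_n$, a private test on $n$ samples distinguishes $P_\theta$ from $P_{\bar\theta}$ at level $1/4$.

The point $\sup G$ lies in $\Theta$, and $\theta\mapsto P_\theta$ is continuous in total variation by dominated convergence. We can thus choose $\theta_1\in G$ such that $\TV(P_\theta^{n+2k},P_{\theta_1}^{n+2k})\le\gamma$ for all $\theta\in G$ with $\theta\ge\theta_1$. Apply Lemma~\ref{lem:boost} and then Lemma~\ref{lem:monotone} to the test for $(\theta_1,\bar\theta)$. The result is a private test $g$ on $n+2k$ samples with
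\begin{equation}\label{eq:finaltest}
\E_\theta g\le\tfrac14-\gamma\quad(\theta\in G),\qquad\E_\theta(1-g)\le\tfrac14-\gamma\quad(\theta\ge\bar\theta).
\end{equation}

If $\theta\in G$, the algorithm returns $a$ except with probability $1/4-\gamma$. If $\theta\in W\setminus G$ and $\theta\ge\bar\theta$, it returns $b$ except with that probability, and $b$ is accurate enough. If $\theta\in W\setminus G$ and $\theta<\bar\theta$, then $\theta-a<b-\theta\le4B\omega_n(\theta)$, so both outputs are accurate enough.
\end{proof}

\section{General Functionals and Achievable Error Bounds}\label{sec:profiles}

We return to an arbitrary MLR family and consider targets other than $\omega_n$. We use Helly's theorem on the line: pairwise intersecting compact intervals have a common point. The first result shows that the estimator of Theorem~\ref{thm:mlr} can stand in for any private estimator of any functional.

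\begin{theorem}[Domination of All Private Estimators]\label{thm:dominate}
Let $n$ and $\hat\theta$ be as in Theorem~\ref{thm:mlr}, and let $m<c_0n/(4C_0)$. For every functional $T$ and every private estimator $\cA$ on $m$ samples, there is a map $\Psi:\Theta\to\R$ such that
\[
\err_n^\beta(\Psi\circ\hat\theta,\theta)\le\err_m^\beta(\cA,\theta)\qquad\text{for all }\theta\in\Theta\text{ and all admissible }\beta .
\]
\end{theorem}

\begin{proof}
Let $I(\theta,\beta)$ be the closed interval with centre $T(\theta)$ and radius $\err_m^\beta(\cA,\theta)$. Fix $z\in\Theta$, and consider all pairs $(\theta,\beta)$ with $\beta$ admissible and $nD(\theta,z)\le C_0\ln(1/\beta)$. For two such pairs with $\beta\le\beta'$, the triangle inequality gives $mD(\theta,\theta')<c_0\ln(1/\beta)$.

Suppose $I(\theta,\beta)$ and $I(\theta',\beta')$ were disjoint. The event $\cA(X)\notin I(\theta,\beta)$ would then have probability at most $\beta$ under $\theta$ and at least $3/4$ under $\theta'$. This contradicts Proposition~\ref{prop:test}(b). So all these intervals have a common point, which we take as $\Psi(z)$. By Theorem~\ref{thm:mlr}, $\Psi(\hat\theta)\in I(\theta,\beta)$ with probability at least $1-\beta$ under $\theta$.
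\end{proof}

For monotone functionals we can drop the assumption on $n$. Let $T$ be nondecreasing, and let $r:\Theta\to[0,\infty]$ be any target error. Say that $\theta$ and $\theta'$ \emph{conflict} if $|T(\theta)-T(\theta')|>r(\theta)+r(\theta')$, so that no estimate is acceptable for both. Let $\rho$ be the infimum of $D(\theta,\theta')$ over conflicting pairs. Let $N_r$ be the supremum of the sizes of pairwise conflicting sets. If $N_r=1$, a constant estimator meets the target.

\begin{theorem}[Characterisation of Achievable Errors]\label{thm:profile}
Suppose $N_r\ge2$ and $\beta$ is admissible. Let $n^*$ be the least $n$ for which a private estimator satisfies $\err_n^\beta(\cA,\theta)\le r(\theta)$ for all $\theta$. Then
\[
n^*\asymp\frac{\ln(1/\beta)}{\rho}+\frac{\min\{\Lambda,\ \ln N_r\}}{\eps},
\]
with universal constants. One side is infinite exactly when the other is.
\end{theorem}

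\begin{proof}
Let $I_\theta=\{t\in\R:|t-T(\theta)|\le r(\theta)\}$. If a set of parameters contains no conflict, then its intervals $I_\theta$ have a common point.

\mypar{Lower bound.}
An estimator that meets the target distinguishes each conflicting pair at level $\beta$. So $n\rho\ge c_0\ln(1/\beta)$ by Proposition~\ref{prop:test}(b), and in particular $n\eps\ge c_0/2$. Next we use a packing argument \citep{HT}. Take $j\le N_r$ disjoint intervals $I_\theta$. On a fixed dataset, one of them has output probability at most $1/j$. By \eqref{eq:group}, $3/4\le e^{n\eps}(1/j+e^{1-\Lambda})$. Hence $n\eps\ge\min\{\Lambda,\ln N_r\}-2$. Together these prove the lower bound.

\mypar{Upper bound.}
Let $n$ be at least a large constant times the claimed expression, which we assume is finite. Suppose first that $\Lambda\le\ln N_r$. Then Theorem~\ref{thm:mlr} applies and gives $D(\theta,\hat\theta)<\rho/4$ with probability at least $1-\beta$. The ball $\{\theta':D(\theta',\hat\theta)<\rho/4\}$ contains no conflict, so we output a common point of its intervals.

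Now suppose $\ln N_r<\Lambda$, so that $N_r$ is finite. Some set of $N_r$ real numbers meets every $I_\theta$. For finitely many intervals this follows by greedily choosing right endpoints, and the general case follows by compactness. Assign $\theta$ to the number in this set that is nearest to $T(\theta)$, breaking ties to the left. That number lies in $I_\theta$, and the assignment is monotone. It therefore partitions $\Theta$ into at most $N_r$ intervals without conflicts, which we call blocks. Fix $N_r$ pairwise conflicting parameters. Each block contains exactly one of them. So when $D(\theta,\theta')<\eps/5$, Lemma~\ref{lem:chain} shows that at most $3+64D(\theta,\theta')/\rho$ blocks meet $[\theta,\theta']$.

Cover each block by three sets. Its \emph{left fringe} consists of its points that have $D<\rho/10$ to some parameter to the left of the block. Its \emph{right fringe} is defined in the same way, and its \emph{core} is the rest. By Lemma~\ref{lem:order} these are intervals, and any two points of a fringe have $D<\rho/10$. Let $\cJ$ be the collection of the nonempty ones. It has at most $3N_r$ members, and it is thin because $n\rho\ge1$.

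For $J\in\cJ$, let $J^*=\{\theta:D(\theta,J)<\rho/10\}$. If $J$ is a core, then $J^*$ lies inside its block. If $J$ is a fringe, then any two points of $J^*$ have $D<9\rho/10$. In both cases $J^*$ contains no conflict. Draw $J\in\cJ$ with probability proportional to $e^{-S_J/4}$, and output a common point of the intervals $I_\theta$ with $\theta\in J^*$. This is $(\eps,0)$-DP. By Lemma~\ref{lem:sum}, the true parameter lies outside $J^*$ with probability at most
\[Ce^{-n\rho/320}\big(1+3N_re^{-n\eps/160}\big)\le\beta.\qedhere\]
\end{proof}

Taking the optimal local rate as the target tells us when that rate is uniformly achievable.

\begin{corollary}\label{cor:iff}
Let $T$ be nondecreasing, $\beta=1/4$ and $r=\omega_m/2$. The target $r$ can be met with $O(m)$ samples if and only if $\min\{\Lambda,\ln N_r\}=O(m\eps)$.
\end{corollary}

\begin{proof}
A conflicting pair has $|T(\theta)-T(\theta')|>\min\{\omega_m(\theta),\omega_m(\theta')\}$, so a private test distinguishes it with $m$ samples. Hence $\rho\ge c_0/m$, and Theorem~\ref{thm:profile} gives the claim.
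\end{proof}

For example, take $\mathcal N(\theta,1)$ with $\theta$ in a long, possibly unbounded, interval, and let $m\eps\ge C$. The modulus $\omega_m$ is then bounded by a constant. Any target of order $\omega_m$ has $N_r\ge cN$, and so requires $n\ge cL/\eps$. The dependence on $L$ in Theorems~\ref{thm:mlr} and~\ref{thm:main} therefore cannot be improved in general.

\appendix

\section{Proofs for Section~\ref{sec:testing}}\label{app:testing}

\subsection{Proof of Lemma~\ref{lem:basic}}

For $a\le b$, differentiating in $\lambda$ in the definition of $\phi$ gives
\begin{equation}\label{eq:phi}
\phi(a,b)=\int_0^\eps(be^{-\lambda}-ae^\lambda)_+\,d\lambda=(\sqrt b-\sqrt a)^2-e^{-\eps}(\sqrt b-e^\eps\sqrt a)_+^2 .
\end{equation}

\mypar{Part (b).}
For $a\le b\le a'$ and $\lambda\ge0$,
\[(be^{-\lambda}-ae^\lambda)_++(a'e^{-\lambda}-be^\lambda)_+\le(a'e^{-\lambda}-ae^\lambda)_+.\]
This is clear if one term on the left vanishes, and otherwise it follows from $be^{-\lambda}\le be^\lambda$. Now integrate over $\lambda$.

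\mypar{Part (a).}
By Minkowski's inequality, it suffices to show $\sqrt{\phi(a,a')}\le\sqrt{\phi(a,b)}+\sqrt{\phi(b,a')}$ for $a<a'$. If $b\notin(a,a')$, this follows from (b). For $u<v$, \eqref{eq:phi} gives
\[
\frac{\phi(u,v)}{(\sqrt v-\sqrt u)^2}=1-e^{-\eps}\Big(1-\frac{(e^\eps-1)\sqrt u}{\sqrt v-\sqrt u}\Big)_+^2 .
\]
This ratio does not increase when the interval $[u,v]$ grows. For $a<b<a'$, the claim therefore follows from $\sqrt{a'}-\sqrt a=(\sqrt b-\sqrt a)+(\sqrt{a'}-\sqrt b)$.

\mypar{Part (c).}
Using the same $\lambda$ at every point gives $\phi(U,V)\le D(u,v)$. Suppose $U\ge V>0$. By homogeneity,
\[D(u/U,v/U)=D(u,v)/U,\qquad D(v/U,v/V)=\phi(V,U)/U\le D(u,v)/U.\]
Now apply (a).

\mypar{Part (d).}
Let $a<b$ and $\ell=\min\{\frac12\ln(b/a),\eps\}$. The integrand in \eqref{eq:phi} is at most $b-a$ and vanishes beyond $\ell$. For $\lambda\le\ell/2$, it equals $e^{-\lambda}(b-ae^{2\lambda})\ge e^{-1/2}(b-\sqrt{ab})\ge(b-a)/4$.

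\mypar{Part (e).}
The first claim follows from $\phi(a,b)\le\eps|a-b|$. For the second, use $\lambda=\eps/2$ on $\{q>p\}$ and $\lambda=-\eps/2$ elsewhere. If $\TV(P,Q)\ge1/2$, this gives
\[D(P,Q)\ge2\,\TV(P,Q)\sinh(\eps/2)-2\big(\cosh(\eps/2)-1\big)\ge\eps/2-0.3\,\eps^2\ge\eps/5.\]

\mypar{Part (f).}
Let $f_0=[\frac12\ln(q/p)]_{-\eps}^\eps$, $a=\E_Pe^{f_0}$ and $b=\E_Qe^{-f_0}$. Then $a+b=2-D(P,Q)$ and $a,b\in[e^{-\eps},e^\eps]$. With $\kappa=\frac12\ln(b/a)$, both expectations in (f) equal $\sqrt{ab}\le(a+b)/2$. \qed

\subsection{Proof of Proposition~\ref{prop:test}}

Write $D=D(P,Q)$.

\mypar{Part (a).}
Let $S=\sum_if(x_i)$, with $f$ from Lemma~\ref{lem:basic}(f), and let $g=e^{S/2}/(1+e^{S/2})$. Changing one record changes $S/2$ by at most $\eps$. It therefore changes $\ln g$ and $\ln(1-g)$ by at most $\eps$, so $g$ is $(\eps,0)$-DP. We have $\E_Pe^{S/2}\le(\E_Pe^S)^{1/2}\le e^{-nD/4}$. Since $u\mapsto u/(1+u)$ is concave and increasing, $\E_Pg\le(1+e^{nD/4})^{-1}$. The bound for $\E_Q(1-g)$ is symmetric.

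\mypar{Part (b).}
We pass through an intermediate distribution $R$. Let $u$ be $q$ clamped to $[e^{-2\eps}p,e^{2\eps}p]$. By \eqref{eq:phi},
\[
\phi(p,q)\ge(\sqrt p-\sqrt u)^2+(1-e^{-\eps})|q-u| .
\]
Hence $\int|q-u|\le2D/\eps$ and $\int_{p>0}(u-p)^2/p\le(1+e)^2D$. Let $U=\int u$, so that $U\ge e^{-2}$ and $|U-1|\le2D/\eps$. The distribution $R$ with density $u/U$ satisfies
\[
\TV(Q,R)\le2D/\eps,\qquad\chi^2(R\|P)=\var_P(u/p)/U^2\le CD .
\]
The second bound gives $1+\chi^2(R^n\|P^n)\le e^{CnD}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:chi}
\E_Rg-\E_Pg\le\sqrt{e^{CnD}-1},\qquad\E_Rg\le e^{CnD}\sqrt{\E_Pg}.
\end{equation}

Couple $X\sim Q^n$ and $Y\sim R^n$ coordinatewise, so that their Hamming distance $H$ is binomial with mean at most $2nD/\eps$. On neighbours, $g$ changes by at most $e^\eps-1+\delta\le3\eps$. Thus
\[\tfrac12\le\E_Qg-\E_Pg\le6nD+\sqrt{e^{CnD}-1},\]
which gives $nD\ge c$. This proves the claim when $s=\ln(1/\beta)\le8$.

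For larger $s$, use $g\le\sqrt g$, group privacy \eqref{eq:group}, the Cauchy--Schwarz inequality and \eqref{eq:chi}:
\[
\tfrac9{16}\le\big(\E\sqrt{g(X)}\big)^2\le\E e^{\eps H}\cdot(\E_Rg+\delta/\eps)\le e^{CnD}\big(e^{-s/2}+e^{1-\Lambda}\big).
\]
Admissibility gives $\Lambda\ge s/2$. Therefore $CnD\ge s/2-2\ge s/4$. \qed

\section{Proofs for Section~\ref{sec:mlr}}\label{app:score}

\subsection{Proof of Lemma~\ref{lem:score}}

For $j\ge0$, let $R_j$ be the set of parameters to the right of $J$ with $nD(\theta,J)\ge2^j$. Only finitely many of these sets are nonempty, because $D\le2\eps$. Fix a nonempty $R_j$. Choose a sequence $a_i\in J$ such that each point of $J$ is at most $a_i$ for all large $i$. Likewise, choose $b_i\in R_j$ such that each point of $R_j$ is at least $b_i$ for all large $i$.

Lemma~\ref{lem:order}, applied to $(a_i,b_i)$, gives nondecreasing functions with absolute value and oscillation at most $2\eps$. By Helly's selection theorem, a subsequence converges at every point of $\R$ to a function $f_j$. Let $F_j(x)=\sum_{i=1}^nf_j(x_i)$. By bounded convergence and independence,
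\begin{equation}\label{eq:Fj}
\E_\theta e^{F_j}\le e^{-2^{j-1}}\quad(\theta\in J),\qquad\E_\theta e^{-F_j}\le e^{-2^{j-1}}\quad(\theta\in R_j).
\end{equation}

Next let $U=\{y:P_\theta([y,\infty))\le1/10\text{ for all }\theta\in J\}$. This set is empty or an upper half-line, and $P_\theta(U)\le1/10$ for $\theta\in J$. Put $F(x)=\eps(\#\{i:x_i\in U\}-n/4)$. For $\theta\in J$,
\[\E_\theta e^F\le\exp\big(n(e^\eps-1)/10-n\eps/4\big)\le1.\]

Define $F_j'$, $U'$ and $F'$ in the same way on the left of $J$. Let $S_J$ be the maximum of $0$, $F$, $F'$ and all the $F_j$ and $F_j'$.

Part (a) holds for each term, and hence for the maximum. For $\theta\in J$ we have $\E_\theta e^{S_J}\le3+2\sum_{j\ge0}e^{-2^{j-1}}\le C$. If $2^j\le nD(\theta,J)<2^{j+1}$ for some $j\ge0$, then \eqref{eq:Fj} or its mirror image gives $\E_\theta e^{-S_J}\le e^{-nD(\theta,J)/4}$. If $nD(\theta,J)<1$, we use $S_J\ge0$. This proves (b). Finally, if $S_J(x)<n\eps/4$, then each of the half-lines $U$ and $U'$ contains fewer than $n/2$ records. Neither can contain $\med(x)$, which is (c). \qed

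\section{Proofs about Exponential Families}\label{app:exp}

\subsection{Proof of Lemma~\ref{lem:boost}}

We run the given test on a random subsample, which makes it both more private and less deterministic. We then use this slack to bias its answer with a weak test on fresh data.

Let $g$ be the given test. By averaging over permutations, we may assume it is symmetric. For $x\in\R^{n+k}$, let $\bar g(x)$ be the average of $g$ over all subsamples of size $n$. Set
\[q=\frac n{n+k},\qquad t=\frac{1-q}{1+q},\qquad h_\pm(u)=u\pm tu(1-u).\]
Let $g_0$ be the test of Proposition~\ref{prop:test}(a) on $k$ samples. Since $nD(P,Q)\ge c_0$, we have $\E_P(2g_0-1)\le-\kappa$ and $\E_Q(2g_0-1)\ge\kappa$, where $\kappa=\tanh(c_0k/(8n))$. The new test is
\[
g_1(x,y)=g_0(y)\,h_+(\bar g(x))+(1-g_0(y))\,h_-(\bar g(x)),\qquad x\in\R^{n+k},\ y\in\R^k .
\]

\mypar{Privacy.}
For fixed $x$, the test is a post-processing of the private test $g_0$. For fixed $y$, it is a mixture of the tests $h_\pm\circ\bar g$, so it suffices to show that these are private.

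We use the standard argument for amplification by subsampling \citep{BBG}. Let $x,x'$ differ in coordinate $i$. Write $\bar g(x)=(1-q)u+qv(x)$, where $u$ averages over the subsamples that omit $i$ and $v$ averages over those that contain it. Exchanging $i$ for a random unused coordinate shows that $v(x)\le e^\eps u+\delta$. Also $v(x)\le e^\eps v(x')+\delta$. Hence
\[
\bar g(x)-\bar g(x')=q\big(v(x)-v(x')\big)\le q\big[(e^\eps-1)\min\{u,v(x')\}+\delta\big]\le q\big[(e^\eps-1)\bar g(x')+\delta\big].
\]
Each $h\in\{h_+,h_-\}$ is increasing and $(1+t)$-Lipschitz on $[0,1]$, and $h(u)\ge(1-t)u$. Since $(1+t)q=1-t$,
\[h(\bar g(x))-h(\bar g(x'))\le(e^\eps-1)h(\bar g(x'))+\delta.\]
The same argument applies to the complementary probability, because $1-h_\pm(u)=h_\mp(1-u)$.

\mypar{Error.}
Let $\alpha=\E_Pg\le1/4$. A U-statistic of order $n$ on $n+k$ independent points has variance at most $n/(n+k)$ times the variance of its kernel \citep[Theorem~5.2]{Hoeffding}. So $\var_P\bar g\le q\alpha(1-\alpha)$, and
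\[\E_P[\bar g(1-\bar g)]=\alpha(1-\alpha)-\var_P\bar g\ge(1-q)\alpha(1-\alpha).\]
Since $g_1=\bar g+t\bar g(1-\bar g)(2g_0-1)$, independence gives
\[\E_Pg_1\le\alpha\big(1-\tfrac34t\kappa(1-q)\big).\]
Each of $t$, $\kappa$ and $1-q$ is at least $ck/n$, which gives the stated level. The bound for $\E_Q(1-g_1)$ is symmetric. \qed

\subsection{Proof of Lemma~\ref{lem:monotone}}

Let $P=P_{\theta_1}$ and $Q=P_{\theta_2}$, and let $F$ be the distribution function of $P$. For measurable $h:\R\to[0,1]$, let $h^\uparrow$ be the quantile function of $h(X)$ for $X\sim P$, extended to the endpoints of $[0,1]$ by its limits. Define the increasing rearrangement
\[
(\mathcal Rh)(x)=\int_0^1h^\uparrow\big((1-v)F(x-)+vF(x)\big)\,dv .
\]
The function $\mathcal Rh$ is nondecreasing and takes values in $[\inf h,\sup h]$. The map $\mathcal R$ preserves pointwise inequalities and commutes with increasing affine maps.

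If $V$ is uniform on $[0,1]$ and independent of $X$, then $U=(1-V)F(X-)+VF(X)$ is uniform and $X=F^{-1}(U)$ almost surely. Hence $\E_P\mathcal Rh=\E_Ph$. Since $\ell=dQ/dP$ is increasing, the Hardy--Littlewood rearrangement inequality gives
\[
\E_Q\mathcal Rh=\int_0^1\ell(F^{-1}(u))\,h^\uparrow(u)\,du\ge\E_P[\ell h]=\E_Qh .
\]

Apply $\mathcal R$ to $g$ in one coordinate, holding the others fixed. This preserves $\E_Pg$ and does not decrease $\E_Qg$. Each of the two privacy constraints has the form $g(x)\le\alpha g(x')+\alpha'$ with $\alpha>0$. For neighbours that differ in the rearranged coordinate, the constraint survives because the values stay between the old infimum and supremum. For other neighbours, it survives because $\mathcal R$ preserves order and commutes with increasing affine maps. Preservation of order also keeps any monotonicity that $g$ already has in other coordinates.

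After treating each coordinate in turn, we have a private test $g^*$ that is nondecreasing in every coordinate, with $\E_Pg^*=\E_Pg$ and $\E_Qg^*\ge\E_Qg$. Its expectation is nondecreasing in $\theta$, which proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:eta}}

Let $p=\frac34e^{-K}$, $\gamma=\ln(1+p)$ and $r=(\ln4+\gamma)/K<1/4$. Fix $n$ so large that $\eps=K/n<\gamma$ and
\begin{equation}\label{eq:nlarge}
\tfrac14e^{-\gamma/8}+K/\sqrt n\le\tfrac14 .
\end{equation}
Let $\mu$ put masses $e^{-R},1,e^{-R},e^{-4R}$ on the points $-1,0,1,2$, and let $\Theta=\R$. Define
\[
\theta_\pm=\pm\Big(R+\ln\frac r{1-r}\Big),\qquad\theta_*=3R .
\]
As $R\to\infty$, $P_{\theta_\pm}$ tends to the distribution with mass $1-r$ at $0$ and mass $r$ at $\pm1$. Also, $P_{\theta_*}$ tends to the uniform distribution on $\{1,2\}$.

\mypar{The modulus is bounded at these three points.}
Let $\pi(\theta)=P_\theta(\{1,2\})$, which is increasing in $\theta$. For fixed $h$, the odds of $\pi(\theta_++h)$ tend to $e^hr/(1-r)$ as $R\to\infty$. So there is an $h_0$, depending only on $K$, such that for all large $R$,
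\[
K|\pi(\theta)-\pi(\theta_+)|\ge\ln4+\gamma/4\qquad\text{whenever }|\theta-\theta_+|\ge h_0 .
\]
Consider $\eps\,\#\{i:x_i\in\{1,2\}\}$ plus standard Laplace noise. This statistic is $(\eps,0)$-DP. Its first term has mean $K\pi(\theta)$ and variance at most $K^2/n$. Threshold it midway between $K\pi(\theta)$ and $K\pi(\theta_+)$. The Laplace distribution function is $1$-Lipschitz, so each error is at most
\[\tfrac12e^{-(\ln4+\gamma/4)/2}+K/\sqrt n,\]
which is at most $1/4$ by \eqref{eq:nlarge}. Thus $\omega_n(\theta_+)\le h_0$. The same argument works at $\theta_-$ with the set $\{-1\}$, and at $\theta_*$ with the set $\{2\}$, after increasing $h_0$ if necessary.

\mypar{No estimator is accurate at all three.}
Suppose $\cA$ is $(\eps,0)$-DP and has $\err_n\le Bh_0$ at the three points. Let $I_-,I_+,I_*$ be the intervals of radius $Bh_0$ around them. These are disjoint for large $R$. On some dataset, $\cA$ lands in $I_*$ with probability at least $3/4$. By group privacy, it does so with probability at least $p$ on every dataset $y$. Therefore
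\[
\PP(\cA(y)\notin I_-)+\PP(\cA(y)\notin I_+)\ge1+p=e^\gamma\qquad\text{for all }y .
\]

Couple $X_-\sim P_{\theta_-}^n$ and $X_+\sim P_{\theta_+}^n$ so that their Hamming distance $H$ has mean $n\,\TV(P_{\theta_-},P_{\theta_+})$. This mean tends to $nr$ as $R\to\infty$. Some dataset $y$ is within Hamming distance $(H+1)/2$ of both $X_-$ and $X_+$. By group privacy and Jensen's inequality,
\[
\PP(\cA(X_-)\notin I_-)+\PP(\cA(X_+)\notin I_+)\ge e^\gamma\,\E e^{-\eps(H+1)/2}\ge e^{\gamma-\eps(\E H+1)/2}.
\]
As $R\to\infty$, the right side tends to $\frac12e^{(\gamma-\eps)/2}>\frac12$. But the left side is at most $1/2$. This is a contradiction for large $R$. \qed

\subsection{Proof of Proposition~\ref{prop:two}}

Take as base measure a unit mass at zero plus $\mathcal N(0,1)$. The density of $P_{r,\nu}$ is proportional to $\exp(\nu x+\xi\mathbf 1\{x\ne0\})$, where $\xi=\ln\frac r{1-r}-\nu^2/2$. So this is a two-parameter exponential family.

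Let $|\nu'-\nu|>10$. If $r'\ge2r$, then the set $\{x\ne0\}$ has mass $r$ under $P_{r,\nu}$ and mass at least $2r$ under $P_{r',\nu'}$. If $r'<2r$, then the set $\{x\ne0:|x-\nu|\le1\}$ has mass at least $2r/3$ under the first distribution and at most $r/3$ under the second. In both cases, Lemma~\ref{lem:basic}(c,d) gives
\[mD(P_{r,\nu},P_{r',\nu'})\ge cm\eps r=cC_1.\]
For large $C_1$, Proposition~\ref{prop:test}(a) shows that $\omega_m(r,\nu)\le10$.

Now suppose $\err_n(\cA,(r,\nu))\le B<\infty$ for all $\nu$. By Markov's inequality, a sample from $P_{r,\nu}$ has at most $4nr$ nonzero records with probability at least $3/4$. Comparing it with the all-zero dataset by \eqref{eq:group} gives
\[
\tfrac34\le\tfrac14+e^{4nr\eps}\Big(\PP\big(|\cA(0,\dots,0)-\nu|\le B\big)+e^{1-\Lambda}\Big).
\]
The probability on the right tends to zero as $\nu\to\infty$. Hence $4nr\eps\ge\Lambda-1-\ln2\ge\Lambda-2$. Substituting $r=C_1/(m\eps)$ completes the proof. \qed

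\end{document}
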